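# A one-page proof of the capacitary expansion of eigenvalues for a disappearing Dirichlet region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Noris and Ognibene proved that a Dirichlet condition on a small set raises a simple Neumann eigenvalue, to first order, by the capacity of the set weighted by the eigenfunction. We prove this in about a page, from Rellich's theorem, the Cauchy–Schwarz inequality and the min–max principle. The proof estimates no perturbed eigenfunction and needs no preliminary theorem on convergence of the spectrum. It gives an explicit error bound and also applies to multiple eigenvalues. We then give a single short proof, under weaker hypotheses, of their two theorems on the capacity of sets shrinking to a point.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected Lipschitz open set, and let $c\in L^\infty(\Omega)$ satisfy $c\ge c_0>0$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\Omega)$. Give $H=H^1(\Omega)$ the inner product
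$$q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+cuv)\,dx,\qquad q(u)=q(u,u).$$

For compact $K\subset\overline\Omega$, let $H_K$ be the closure of $C_c^\infty(\overline\Omega\setminus K)$ in $H$. The capacity and the $u$-capacity of $K$ are
$$\operatorname{Cap}(K)=\inf\{\|v\|_{H^1(\Omega)}^2: v-1\in H_K\},\qquad C_K(u)=\inf\{q(v):v-u\in H_K\}.$$
In [FNO] they are written $\operatorname{Cap}_{\bar\Omega}(K)$ and $\operatorname{Cap}_{\bar\Omega,c}(K,u)$.

We always assume $K\ne\overline\Omega$, which is automatic if $\operatorname{Cap}(K)<|\Omega|$. Let $0<\lambda_1(K)\le\lambda_2(K)\le\cdots$ be the eigenvalues, repeated with multiplicity, of the problem
$$u\in H_K,\qquad q(u,v)=\lambda(u,v)\quad\text{for all }v\in H_K.$$
Put $\lambda_j=\lambda_j(\emptyset)$, and let $(\varphi_j)$ be a corresponding orthonormal basis of $L^2$ consisting of Neumann eigenfunctions.

Compact sets $K_\varepsilon\subset\overline\Omega$ *concentrate* at a compact set $K_0\subset\overline\Omega$ if every open set containing $K_0$ contains $K_\varepsilon$ for all small $\varepsilon$.

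**Theorem 1.** *Let $\lambda_n$ be simple. Suppose that the sets $K_\varepsilon$ concentrate at a compact set $K_0$ with $\operatorname{Cap}(K_0)=0$ or, more generally, that $\operatorname{Cap}(K_\varepsilon)\to0$. Then*
$$\lambda_n(K_\varepsilon)-\lambda_n=(1+o(1))\,C_{K_\varepsilon}(\varphi_n)\qquad\text{as }\varepsilon\to0.$$

With the first hypothesis, this is the main theorem of Felli, Noris and Ognibene [FNO, Theorem 2.5].

### Previous proofs

The proof in [FNO] adapts that of Abatangelo, Felli, Hillairet and Léna [AFHL] for the Dirichlet Laplacian, which refines work of Courtois [Co]. Write $V$ for the minimizer defining $C_K(\varphi_n)$. That proof has four parts.

1. The perturbed eigenvalues converge. This is a separate theorem, proved with test functions and $L^\infty$ bounds on eigenfunctions.
2. One has $\|V\|^2=o(q(V))$, by a contradiction argument.
3. The function $\varphi_n-V$ is close to the perturbed eigenspace. This takes two applications of the spectral theorem, the first of which gives a rough eigenvalue estimate.
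4. The expansion is extracted by testing against a perturbed eigenfunction.

Abstract versions are due to Bisterzo and Siclari [BS] and, for any multiplicity, to Bisterzo, Ognibene, Roychowdhury and Siclari [BORS]. The latter paper takes part 1 as a hypothesis.

The shortest earlier argument I know is in the 2026 note of Abatangelo, Léna and Musolino [ALM, Section 2]. It is written for planar Dirichlet problems, but it transfers to the present setting and handles multiple eigenvalues. It quotes parts 1 and 2, obtains part 3 by expanding in the perturbed eigenbasis, and then compares two forms on the limit eigenspace.

The formula is also known in the theory of Galerkin approximation. There the error in a simple eigenvalue is asymptotic to the squared energy distance from the eigenfunction to the trial space. See Chatelin [Ch] and, for a remainder of the same order as in (3) below, Babuška and Osborn [BO]. That analysis also passes through estimates for the approximate eigenvectors.

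### What is new

The contribution is the proof. The capacity is exactly the quadratic form of the difference of two Green operators. This form is nonnegative and small, so one application of Cauchy–Schwarz traps the perturbed Green operator between two operators that are diagonal in the *unperturbed* basis. Their eigenvalues can be read off.

Parts 1, 3 and 4 are all replaced by this one comparison. Part 2 is replaced by the fact that strongly convergent projections converge uniformly on compact sets. Section 2 is the complete proof, and it uses no result from the papers above. Sections 3 and 4 contain further results and are not needed for Theorem 1.

The comparison device comes from the study of Landau levels. Pushnitski and Rozenblum [PR, proof of Proposition 2.2] apply it to a nonnegative difference of resolvents, and credit its key element to Iwatsuka and Tamura. Their result concerns a fixed obstacle and an eigenvalue of infinite multiplicity, and it holds up to an unspecified shift of indices. Here the perturbation is small in norm, and no shift occurs.

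## 2. Proof of Theorem 1

Let $Q_K$ be the $q$-orthogonal projection of $H$ onto $H_K^\perp$. Since $C_K(u)$ is the squared distance from $u$ to $H_K$, we have $C_K(u)=q(Q_Ku)$.

**Step 1. Capacity is the difference of the Green operators.** For $f\in L^2$, define $T_Kf\in H_K$ by
$$q(T_Kf,v)=(f,v)\quad\text{for all }v\in H_K,$$
and put $T=T_\emptyset$. The map $T:L^2\to H$ is compact, being the adjoint of the compact embedding $H\hookrightarrow L^2$.

Subtracting the defining equations shows that $Tf-T_Kf\in H_K^\perp$, so $T_K=(I-Q_K)T$. Also $(T_Kf,h)=q(T_Kf,T_Kh)$. Thus $T_K$ is a compact, self-adjoint, nonnegative operator on $L^2$, and by definition its positive eigenvalues are the numbers $1/\lambda_j(K)$. Pythagoras' theorem gives
$$(T_Kf,f)=(Tf,f)-D(f),\qquad\text{where } D(f):=q(Q_KTf)=C_K(Tf).\tag{1}$$

**Step 2. The form $D$ is small.** Put $\rho(K)=\sup_{\|f\|\le1}q(Q_KTf)$. We claim that
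$$\rho(K_\varepsilon)\to0.\tag{2}$$

First, concentration at $K_0$ implies $\operatorname{Cap}(K_\varepsilon)\to0$. Indeed, each $w\in C_c^\infty(\overline\Omega\setminus K_0)$ lies in $H_{K_\varepsilon}$ for small $\varepsilon$, so
$$\limsup_{\varepsilon\to0}\operatorname{Cap}(K_\varepsilon)\le\inf_w\|1-w\|_{H^1(\Omega)}^2=\operatorname{Cap}(K_0)=0.$$

Multiplication by $u\in C^\infty(\overline\Omega)$ is bounded on $H$, and $v-1\in H_K$ implies $uv-u\in H_K$. Hence $q(Q_Ku)\le M_u\operatorname{Cap}(K)$, with $M_u$ independent of $K$. So the contractions $Q_{K_\varepsilon}$ tend to zero on a dense subset of $H$, and therefore uniformly on compact subsets of $H$. Since $T$ is compact, (2) follows.

**Step 3. Comparison with diagonal forms.** Put
$$\mu_j=\frac1{\lambda_j},\qquad \delta=\min_{j\ne n}|\mu_j-\mu_n|>0,\qquad d=D(\varphi_n)=\frac{C_K(\varphi_n)}{\lambda_n^2}\le\rho(K).$$
We show that, for every $t\in(0,1]$,
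$$\rho(K)\le\frac{t\delta}4\quad\Longrightarrow\quad\left|\frac1{\lambda_n}-\frac1{\lambda_n(K)}-d\right|\le td.\tag{3}$$

Write $f=\sum_jf_j\varphi_j=f_n\varphi_n+g$. The Cauchy–Schwarz inequality for the nonnegative form $D$ gives
$$|D(f)-df_n^2|\le2\sqrt{df_n^2\,D(g)}+D(g)\le tdf_n^2+\frac2tD(g)\le tdf_n^2+\frac\delta2\|g\|^2.\tag{4}$$
Since $(Tf,f)=\sum_j\mu_jf_j^2$, identity (1) yields
$$\sum_ja_j^-f_j^2\le(T_Kf,f)\le\sum_ja_j^+f_j^2,$$
where
$$a_n^\pm=\mu_n-d\pm td,\qquad a_j^\pm=\mu_j\pm\frac\delta2\quad(j\ne n).$$
Both sequences $(a_j^\pm)_j$ are nonincreasing, because $|a_n^\pm-\mu_n|\le2d\le\delta/2$. The min–max principle for $T_K$, with $f$ ranging over unit vectors, now gives
$$a_n^-\le\min_{f\in\operatorname{span}(\varphi_1,\dots,\varphi_n)}(T_Kf,f)\le\frac1{\lambda_n(K)}\le\sup_{f\perp\varphi_1,\dots,\varphi_{n-1}}(T_Kf,f)\le a_n^+.$$
This is (3).

By (2), we may apply (3) to $K_\varepsilon$ with $t=t_\varepsilon\to0$. We obtain
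$$\frac{\lambda_n(K_\varepsilon)-\lambda_n}{\lambda_n\,\lambda_n(K_\varepsilon)}=(1+o(1))\,\frac{C_{K_\varepsilon}(\varphi_n)}{\lambda_n^2}.$$
The right side is $O(\rho(K_\varepsilon))$, so $\lambda_n(K_\varepsilon)\to\lambda_n$. Multiplying by $\lambda_n\lambda_n(K_\varepsilon)$ proves the theorem. ∎

The proof never divides by $C_K(\varphi_n)$, which may vanish. It also shows that the $o(1)$ in Theorem 1 is $O(\rho(K_\varepsilon))$.

## 3. Multiple eigenvalues

The same proof gives a relative error bound for each branch of a multiple eigenvalue, even when the branches move at different rates.

**Proposition 2.** *Let $\lambda$ be a Neumann eigenvalue with eigenspace $E$. Put $J=\{j:\lambda_j=\lambda\}$ and $\delta=\min_{j\notin J}|\lambda_j^{-1}-\lambda^{-1}|$. Let $\kappa_j(K)$, $j\in J$, be the eigenvalues of the quadratic form $C_K$ on $E$ relative to the $L^2$ product, in nondecreasing order. If $0<t\le1$ and $\rho(K)\le t\delta/4$, then*
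$$(1-t)\kappa_j(K)\le\lambda^2\left(\frac1\lambda-\frac1{\lambda_j(K)}\right)\le(1+t)\kappa_j(K)\qquad(j\in J).$$
*In particular, $\lambda_j(K_\varepsilon)-\lambda=(1+o(1))\kappa_j(K_\varepsilon)$ whenever $\operatorname{Cap}(K_\varepsilon)\to0$.*

*Proof.* Choose the orthonormal basis $(\varphi_j)_{j\in J}$ of $E$ to diagonalize $C_K$, with $C_K(\varphi_j)=\kappa_j(K)$. Put $d_j=\kappa_j(K)/\lambda^2\le\rho(K)$.

In Step 3, replace $f_n\varphi_n$ by $e=\sum_{j\in J}f_j\varphi_j$. Then (4) holds with $D(e)=\sum_{j\in J}d_jf_j^2$ in place of $df_n^2$. The diagonal bounds follow, with $a_j^\pm=\lambda^{-1}-(1\mp t)d_j$ for $j\in J$ and $a_j^\pm=\mu_j\pm\delta/2$ otherwise. Both sequences are again nonincreasing, so min–max gives $a_j^-\le1/\lambda_j(K)\le a_j^+$. The last assertion follows from (2) as before. ∎

## 4. Sets shrinking to a point

The other two main results of [FNO] compute $C_{K_\varepsilon}(\varphi_n)$ when $K_\varepsilon$ shrinks to a boundary point or to an interior point. We treat both cases together.

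Let $N\ge3$ and $0\in\overline\Omega$. Put $G=\mathbb R^N$ if $0\in\Omega$, and $G=\{y_N>0\}$ if $0\in\partial\Omega$. Suppose that $\Phi:U\to B_r$ is a $C^1$ diffeomorphism, defined on an open neighbourhood $U$ of $0$, with
$$\Phi(0)=0,\qquad\Phi'(0)=I,\qquad\Phi(U\cap\Omega)=B_r\cap G.$$
At an interior point one can take the identity. Fix $\gamma\in\mathbb R$, put $p=N-2+2\gamma$, and define
$$R_\varepsilon u(y)=\varepsilon^{-\gamma}u(\Phi^{-1}(\varepsilon y))\qquad(y\in G\cap B_{r/\varepsilon}),$$
extended by zero to $G$.

Let $\mathcal D$ be the completion of $C_c^\infty(\overline G)$ in the norm $\|w\|_{\mathcal D}=\|\nabla w\|_{L^2(G)}$. For compact $S\subset\overline G$, let $\mathcal D_S$ be the closure of $C_c^\infty(\overline G\setminus S)$ in $\mathcal D$. For $\psi\in H^1_{\rm loc}(\overline G)$, put
$$\operatorname{cap}_G(S,\psi)=\inf\{\|W\|_{\mathcal D}^2:W-\zeta\psi\in\mathcal D_S\},$$
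where $\zeta\in C_c^\infty(\mathbb R^N)$ is any function equal to $1$ near $S$.

Closed subspaces $X_\varepsilon$ of a Hilbert space converge to $X$ *in the sense of Mosco* if two conditions hold:

- (M1) Whenever $\varepsilon_k\to0$, $w_k\in X_{\varepsilon_k}$ and $w_k\rightharpoonup w$, we have $w\in X$.
- (M2) Every $w\in X$ is the strong limit of some family $w_\varepsilon\in X_\varepsilon$.

**Theorem 3.** *Let $K_\varepsilon\subset U\cap\overline\Omega$ and $S\subset\overline G$ be compact, let $S_\varepsilon=\Phi(K_\varepsilon)/\varepsilon$, and let $u\in H$. Assume that:*

- *(i) the sets $S_\varepsilon$ lie in a fixed ball;*
- *(ii) $H_0^1(\mathbb R^N\setminus S_\varepsilon)\to H_0^1(\mathbb R^N\setminus S)$ in $H^1(\mathbb R^N)$ in the sense of Mosco;*
- *(iii) $R_\varepsilon u\to\psi$ in $H^1(G\cap B_R)$ for every $R>0$.*

*Then*
$$C_{K_\varepsilon}(u)=\varepsilon^{N-2+2\gamma}\big(\operatorname{cap}_G(S,\psi)+o(1)\big).$$

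Theorems 2.12 and 2.14 of [FNO] are the case $u=\varphi_n$. In those statements, the vanishing order $\gamma$ and the harmonic polynomial $\psi$ are defined by (iii). Their existence is a unique continuation property of the unperturbed eigenfunction. It is part of the setting of those theorems, and we do not reprove it.

Theorem 3 drops three assumptions made there: that $S$ has positive capacity, that $\Phi$ is $C^{1,1}$, and that $u$ is an eigenfunction. One cutoff, justified by (2), replaces the Hardy inequality, the uniform Poincaré inequality and the comparison of capacities used in [FNO].

*Proof.* Fix $\zeta$ equal to $1$ near a closed ball containing $S$ and all the $S_\varepsilon$. Let $X_S\subset\mathcal D_S$ be the closure of $C_c^\infty(\overline G\setminus S)$ in $H^1(G)$. We begin with three observations.

**(a) Cutoffs.** By Sobolev's inequality, multiplication by a function in $C_c^\infty(\mathbb R^N)$ is bounded from $\mathcal D$ to $H^1(G)$.

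An element of $H$, $H^1(G)$ or $\mathcal D$ that vanishes near the relevant compact set lies in $H_K$, $X_S$ or $\mathcal D_S$, respectively. To see this, approximate it by smooth functions and multiply them by a fixed cutoff. By density, membership in these subspaces is therefore preserved by smooth cutoffs and, for functions supported in a compact part of the chart, by $R_\varepsilon$ and its inverse.

**(b) The spaces $X_{S_\varepsilon}$ converge to $X_S$ in the sense of Mosco.** For $G=\mathbb R^N$ this is (ii). For the half-space, even reflection maps $X_S$ boundedly into $H_0^1(\mathbb R^N\setminus S)$, because $S\subset\overline G$. Restriction to $G$ maps the latter space into $X_S$ and undoes the reflection. The same holds for $S_\varepsilon$. So (M1) and (M2) follow by reflecting, applying (ii), and restricting.

**(c) Scaling.** If $v\in H$ vanishes outside $B_s$, then
$$q(v)=(1+o(1))\,\varepsilon^p\|R_\varepsilon v\|_{\mathcal D}^2\qquad\text{as }s\to0,\tag{5}$$
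uniformly in $v$ and $\varepsilon$. For the gradient term, change variables and use $\Phi'(x)\to I$ as $x\to0$. The other term is negligible, since the Hölder and Sobolev inequalities give
$$\|v\|^2\le|B_s|^{2/N}\|v\|_{L^{2N/(N-2)}(\Omega)}^2=O(s^2)\,q(v).$$

**Upper bound.** Fix $w\in C_c^\infty(\overline G\setminus S)$. By (b), there are $w_\varepsilon\in X_{S_\varepsilon}$ with $w_\varepsilon\to w$ in $H^1(G)$. After multiplying by a fixed cutoff equal to $1$ on the support of $w$, we may assume that their supports lie in a fixed ball.

For small $\varepsilon$, define $v_\varepsilon\in H$ by
$$R_\varepsilon v_\varepsilon=\zeta R_\varepsilon u-w_\varepsilon,\qquad v_\varepsilon=0\text{ outside }U.$$
It vanishes outside a ball of radius $O(\varepsilon)$ about $0$, and $v_\varepsilon-u\in H_{K_\varepsilon}$ by (a). By (5) and (iii),
$$\varepsilon^{-p}C_{K_\varepsilon}(u)\le\varepsilon^{-p}q(v_\varepsilon)\to\|\zeta\psi-w\|_{\mathcal D}^2.$$
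Taking the infimum over $w$ gives $\limsup_{\varepsilon\to0}\varepsilon^{-p}C_{K_\varepsilon}(u)\le\operatorname{cap}_G(S,\psi)$.

**Lower bound.** By (i), $K_\varepsilon$ lies in a ball of radius $O(\varepsilon)$, so a cutoff function gives $\operatorname{Cap}(K_\varepsilon)=O(\varepsilon^{N-2})$. Hence $\rho_\varepsilon:=\rho(K_\varepsilon)\to0$ by (2).

Let $V_\varepsilon=Q_{K_\varepsilon}u$, so that $q(V_\varepsilon)=C_{K_\varepsilon}(u)$. As in the Aubin–Nitsche duality argument,
$$\|V_\varepsilon\|^2=q(TV_\varepsilon,V_\varepsilon)=q(Q_{K_\varepsilon}TV_\varepsilon,V_\varepsilon)\le\rho_\varepsilon^{1/2}\,\|V_\varepsilon\|\,q(V_\varepsilon)^{1/2}.$$

Put $s_\varepsilon=\varepsilon^{1/2}+\rho_\varepsilon^{1/4}$, which tends to $0$. Choose $\chi_\varepsilon\in C_c^\infty(B_{2s_\varepsilon})$ with $0\le\chi_\varepsilon\le1$, $\chi_\varepsilon=1$ on $B_{s_\varepsilon}$, and $|\nabla\chi_\varepsilon|\le2/s_\varepsilon$. Then
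$$q(\chi_\varepsilon V_\varepsilon)^{1/2}\le q(V_\varepsilon)^{1/2}+\frac2{s_\varepsilon}\|V_\varepsilon\|\le(1+2\rho_\varepsilon^{1/4})\,q(V_\varepsilon)^{1/2}.$$
By (5), the functions $W_\varepsilon=R_\varepsilon(\chi_\varepsilon V_\varepsilon)$ satisfy
$$\|W_\varepsilon\|_{\mathcal D}^2\le(1+o(1))\,\varepsilon^{-p}C_{K_\varepsilon}(u).\tag{6}$$
By the upper bound, they are bounded in $\mathcal D$. Take a sequence $\varepsilon\to0$ along which $\varepsilon^{-p}C_{K_\varepsilon}(u)$ tends to its lower limit and $W_\varepsilon\rightharpoonup W$ in $\mathcal D$.

Since $s_\varepsilon/\varepsilon\to\infty$ and $V_\varepsilon-u\in H_{K_\varepsilon}$, for small $\varepsilon$ we have
$$\zeta(W_\varepsilon-R_\varepsilon u)=\zeta R_\varepsilon(V_\varepsilon-u)\in X_{S_\varepsilon}.$$
By (a) and (iii), these functions converge weakly in $H^1(G)$ to $\zeta(W-\psi)$, which lies in $X_S$ by (b). The function $(1-\zeta)W$ vanishes near $S$, so
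$$W-\zeta\psi=\zeta(W-\psi)+(1-\zeta)W\in\mathcal D_S.$$
Weak lower semicontinuity and (6) now give
$$\operatorname{cap}_G(S,\psi)\le\|W\|_{\mathcal D}^2\le\liminf_{\varepsilon\to0}\varepsilon^{-p}C_{K_\varepsilon}(u).\qquad∎$$

If $\lambda_n$ is simple and $u=\varphi_n$, Theorems 1 and 3 combine to give
$$\lambda_n(K_\varepsilon)-\lambda_n=\varepsilon^{N-2+2\gamma}\big(\operatorname{cap}_G(S,\psi)+o(1)\big).$$
This is [FNO, Corollary 2.13], together with its interior analogue.

## References

[AFHL] L. Abatangelo, V. Felli, L. Hillairet, C. Léna, *Spectral stability under removal of small capacity sets and applications to Aharonov–Bohm operators*, J. Spectr. Theory 9 (2019), 379–427.

[ALM] L. Abatangelo, C. Léna, P. Musolino, *Corrigendum to "Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains"*, arXiv:2606.03996 (2026). The original article is J. Funct. Anal. 283 (2022), 109718.

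[BO] I. Babuška, J. E. Osborn, *Finite element-Galerkin approximation of the eigenvalues and eigenvectors of selfadjoint problems*, Math. Comp. 52 (1989), 275–297; corrigendum, 63 (1994), 831–832.

[BORS] A. Bisterzo, R. Ognibene, P. Roychowdhury, G. Siclari, *On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications*, arXiv:2608.16788 (2026).

[BS] A. Bisterzo, G. Siclari, *Quantitative spectral stability for compact operators*, arXiv:2407.20809 (2024).

[Ch] F. Chatelin, *Spectral Approximation of Linear Operators*, Academic Press, 1983.

[Co] G. Courtois, *Spectrum of manifolds with holes*, J. Funct. Anal. 134 (1995), 194–221.

[FNO] V. Felli, B. Noris, R. Ognibene, *Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region*, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 12; arXiv:2001.07989.

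[PR] A. Pushnitski, G. Rozenblum, *Eigenvalue clusters of the Landau Hamiltonian in the exterior of a compact domain*, Doc. Math. 12 (2007), 569–586; arXiv:0707.4297.
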